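# Windowed adjoint method for constructing periodic orbits of non-uniformly hyperbolic systems at a period-independent rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adjoint-based variational methods compute unstable periodic orbits by deforming a closed loop, without forming a Jacobian matrix. They decrease a cost function, but they need not reach an orbit, and they slow down as the period grows. We construct a matrix-free adjoint method that provably converges to a periodic orbit at a geometric rate independent of the period, the spatial resolution and the condition number. Uniform hyperbolicity is not required. The loop is corrected on overlapping windows with free ends. On such a window the normal equations have determinant at least one, which bounds the number of conjugate gradient iterations however small the singular values are. For every hyperbolic ergodic measure of the Kuramoto–Sivashinsky equation, sufficiently close recurrences of any large length are closed with probability arbitrarily near one. Accuracy $\varepsilon$ then costs one pass along the loop plus $O(\log^2(1/\varepsilon))$ solves over unit time intervals. On the class of loops covered by our theorem, unpreconditioned gradient and Krylov descent need a power of $1/\varepsilon$ iterations.

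## 1. Introduction

Unstable periodic orbits organize chaotic dynamics, and long orbits are candidates for representing the statistics of a turbulent flow. Shooting over a whole period amplifies errors exponentially. Lan and Cvitanović [2] avoided this by deforming an entire loop until it solves the equations. Azimi, Ashtari and Schneider [1] made the approach matrix-free by following the adjoint gradient of the squared residual.

The guarantee in [1] is that the cost function does not increase. Convergence to an orbit is a numerical observation: about 70% of the guesses succeed, and the example shown takes about $10^7$ steps. Later work introduced conjugate gradient descent [3] and related the failures to nearby saddle-node bifurcations [4]. Most recently, Lasagna and Burton [5] computed long orbits of Kolmogorov flow with a preconditioned Newton–Krylov method. We know of no bound on the cost of these methods that is uniform in the period.

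The obstacle is that realistic chaotic systems are not expected to be uniformly hyperbolic. Long trajectories contain stretches of weak hyperbolicity, so the linearized problem can become arbitrarily ill-conditioned. Periodic orbits still exist near suitable recurrences, by Katok's closing lemma [6] and its extension to semiflows on Hilbert spaces by Lian and Young [7]; see also [8]. These proofs work with stable and unstable directions and give no matrix-free cost bound.

Here we give an adjoint method with such a bound. It uses tangent and adjoint solves over short intervals and never computes a stable or unstable direction. Its only parameter is a lower bound on the rate of hyperbolicity.

Several ingredients are known. Short segments come from multiple shooting [9]. Minimum-norm corrections through the normal equations are used in multiple shooting shadowing [10], where Shawki and Papadakis [11] obtained iteration counts nearly independent of the trajectory length by preconditioning and regularization. Overlapping time windows are used in optimal control [12], and local shadowing problems underlie a recent parallel-in-time relaxation for chaotic systems [13]. Bounding conjugate gradients by trace and determinant is due to Kaporin [14]; see [15] for Hilbert spaces. Absorbing growing constants by superlinear convergence is the idea of Nash–Moser iteration. Our contributions are the determinant bound on free-ended windows, the resulting nonlinear method, and its complexity without uniform hyperbolicity.

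Section 2 sets up the variational problem. Section 3 gives the method and the main theorem. Section 4 applies it to chaotic trajectories of the Kuramoto–Sivashinsky equation (KSE) and compares it with global descent. Section 5 concludes, and the appendices contain the proofs. All results assume exact arithmetic, and no numerical experiments are reported.

## 2. Variational problem for loops made of short segments

Let $\partial_tu=\mathcal N(u)$ generate a semiflow $f^t$ on a separable real Hilbert space $H$, of finite or infinite dimension. A *loop* is a cyclic sequence $x=(x_j)_{j\in\mathbb Z/n}$ of pairs $x_j=(u_j,t_j)$. The durations $t_j$ are close to one, so errors are never amplified over long times. With $F_j(u,t)=f^t(u)$, the residual and the cost function are
$$
r_j(x)=u_{j+1}-F_j(x_j),\qquad J(x)=\sum_{j\in\mathbb Z/n}|r_j(x)|^2 .
$$
A loop with $J=0$ is a periodic orbit with period $T=\sum t_j$.

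In Sections 2 and 3, the $F_j$ may be any maps from open subsets of $X=H\times\mathbb R^q$ to $H$. The cases $q=0,1,2$ cover maps, flows, and flows with an unknown spatial shift. We regard loops as $n$-periodic sequences on $\mathbb Z$. The linearized residual acts on arbitrary sequences $z_j=(e_j,\theta_j)\in X$ by
$$
(A_xz)_j=e_{j+1}-DF_j(x_j)z_j .
$$
Our unit of cost is the *segment solve*: one evaluation of $F_j$, or one application of $DF_j$ or $DF_j^*$ to a vector.

Fix $b\ge1$ and $0<\beta\le1$. A *weight* is a positive sequence with $e^{-\beta}\le w_{j+1}/w_j\le e^\beta$, and we put $\|z\|_w^2=\sum_{j\in\mathbb Z}w_j^2|z_j|^2$. Choose $\delta=\delta(b,\beta)\in(0,1/2)$ so small that
$$
130\,b\,m^3\eta^{1/10}\le1\quad\text{for }0<\eta\le\delta,\qquad m=\lceil\beta^{-1}\log(1/\eta)\rceil. \tag{2.1}
$$

**Definition 2.1.** A loop $x^0$ is *admissible* if there is an $n$-periodic sequence $K_j\ge1$, with $K_{j\pm1}\le e^{\beta/100}K_j$, such that the following hold.

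- **(H1)** On the ball of radius $1/b$ about $x_j^0$, the derivative $DF_j$ has Hilbert–Schmidt norm at most $b$ and is $b$-Lipschitz in operator norm.
- **(H2)** For every weight $w$ and every sequence $g$ with $\|Kg\|_w<\infty$, the equation $A_{x^0}z=g$ has a solution with $\|z\|_w\le\|Kg\|_w$.
- **(H3)** $|r_j(x^0)|\le\delta K_j^{-10}$ for all $j$.

Condition (H1) expresses parabolic smoothing. In (H2), $K_j$ is a local condition number. Condition (H3) asks that the defects be small where the conditioning is poor. No bound on $\max_jK_j$ is imposed, and it may be exponentially large in $n$. Section 4 shows that typical close recurrences are admissible.

## 3. Windowed adjoint method for minimizing the cost function $J$

### 3.1. Construction

Set
$$
\eta_0=\max_j|r_j(x^0)|,\qquad \eta_{k+1}=\eta_k^{3/2},\qquad m_k=\lceil\beta^{-1}\log(1/\eta_k)\rceil,
$$
and stop if $\eta_0=0$. Stage $k$ maps $x=x^k$ to $x^{k+1}$ as follows, with $\eta=\eta_k$ and $m=m_k$.

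1. Cut $\{0,\dots,n-1\}$ into consecutive blocks of $m$ sites, the last possibly shorter. A block $B$ is *active* if $|r_j(x)|>\eta_{k+1}/2$ for some $j\in B$.

2. For each active $B$, let the *window* $\{\alpha,\dots,\omega\}\subset\mathbb Z$ consist of the sites within distance $m$ of $B$. Put $w_j=e^{\beta\operatorname{dist}(j,B)}$, with the distance taken in $\mathbb Z$. For $\alpha\le j<\omega$ define
$$
(\tilde A\tilde z)_j=\tilde e_{j+1}-\frac{w_{j+1}}{w_j}DF_j(x_j)\tilde z_j,\qquad \tilde g_j=-w_{j+1}r_j(x)\mathbf 1_B(j).
$$
No condition is imposed at the ends. Run conjugate gradients on $\tilde A\tilde A^*y=\tilde g$ from $y=0$ until the residual norm is at most $\eta\|\tilde g\|$. Set $z^B_j=(\tilde A^*y)_j/w_j$ on the window and $z^B_j=0$ elsewhere.

3. Set $x_j^{k+1}=x_j+\sum_B\sum_{i\in\mathbb Z}z^B_{j+in}$, and recompute the residuals that have changed.

The method does not use the numbers $K_j$. It stores $O(n+m)$ states, and the windows of one stage can be treated in parallel.

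### 3.2. Convergence and cost

The window problems can be very ill-conditioned. They are nevertheless cheap, and this fact needs no hyperbolicity.

**Proposition 3.1.** *Let $D_j:X\to H$, $\alpha\le j<\omega$, be Hilbert–Schmidt operators. Put $\Phi=\sum_j\|D_j\|_{\rm HS}^2$ and $(\mathsf Az)_j=e_{j+1}-D_jz_j$. For $0<\eta<1$, conjugate gradients for $\mathsf A\mathsf A^*y=g$, started at zero, reach a residual of at most $\eta\|g\|$ within*
$$
28\Phi+2\log(1/\eta)+3
$$
*iterations. Every iterate satisfies $\|\mathsf A^*y\|\le\|z'\|$ for every solution $z'$ of $\mathsf Az'=g$.*

The proof is in Appendix A. With free ends, $\mathsf A$ contains a triangular square block with unit diagonal, so $\det\mathsf A\mathsf A^*\ge1$. Small singular values must therefore be balanced by large ones, which smoothing controls. Our main result follows from this and is proved in Appendix B.

**Theorem 3.2.** *Let $x^0$ be admissible, with nonzero residual at $d$ sites. The iterates converge to a loop $x^*$ with $J(x^*)=0$, and:*

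1. *$\max_j|r_j(x^k)|\le\eta_k$ and $\max_j|x^k_j-x^*_j|\le2\eta_k^{3/4}$.*
2. *$\sum_{j\in\mathbb Z/n}|x_j^*-x_j^0|\le d$, and $K_j|x_j^*-x_j^0|\le1/(2b)$ for all $j$.*
3. *Let $0<\varepsilon\le1/2$ and $m_\varepsilon=\lceil\beta^{-1}\log(1/\varepsilon)\rceil$. Both errors in part 1 are at most $\varepsilon$ after $Cb^2m_\varepsilon$ successive conjugate gradient iterations, counting the windows of a stage in parallel. The total number of segment solves is at most*
$$
n+Cb^2m_\varepsilon\min\{n+m_\varepsilon,\ d\,m_\varepsilon\}. \tag{3.1}
$$

*The constant $C$ is absolute.*

For long loops the work is thus $O(n\log(1/\varepsilon))$, however many defects there are. For a single defect, the work after the first evaluation of the residual does not depend on the period at all. Neither $\dim H$ nor $\max K_j$ enters.

## 4. Application to the Kuramoto–Sivashinsky equation

### 4.1. Formulation for the KSE

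Consider $\partial_tu=-u\partial_xu-\partial_x^2u-\partial_x^4u$ on the space $H$ of odd, $L$-periodic, square-integrable functions. This is the center-symmetric subspace used in [1], and $L$ is arbitrary. For $F(u,t)=f^t(u)$, the adjoint solve is
$$
DF(u,t)^*y=\big(p(0),\langle\mathcal N(f^tu),y\rangle\big),
$$
where
$$
-\partial_sp=(f^su)\,\partial_xp-\partial_x^2p-\partial_x^4p,\qquad p(t)=y .
$$

Write $f=f^1$. We use only the following standard properties [16, 17].

- There is a compact invariant set $\mathcal A$, the global attractor, on which $f$ and $Df$ are injective.
- The maps $f^t$ are Lipschitz on bounded sets, uniformly for $0\le t\le2$.
- Condition (H1) holds about every point of $\mathcal A\times\{1\}$, with a common $b\ge2$.

For the last property, note that $F$ is smooth for $t>0$ with values in every Sobolev space. Its derivatives are bounded for $u$ in bounded sets and $t\in[1/2,3/2]$. The embedding of $H^1$ in $L^2$ is Hilbert–Schmidt, because $\sum_k(1+k^2)^{-1}<\infty$.

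Everything below holds for any semiflow with these three properties. An example is the two-dimensional Navier–Stokes equation on a torus with smooth forcing, where $H^2$ replaces $H^1$.

### 4.2. Initial guesses and convergence to periodic orbits

Let $\mu$ be an ergodic probability measure on $\mathcal A$ that is *hyperbolic*: it is not concentrated on an equilibrium, and its zero Lyapunov exponent is simple. Take $\beta\le1$ smaller than the modulus of every nonzero exponent.

Initial guesses are assembled from pieces of trajectories. Given points $y_1,\dots,y_d$ and integers $n_1,\dots,n_d$, the *glued loop* runs through $y_i,f(y_i),\dots,f^{n_i-1}(y_i)$ for $i=1,\dots,d$, with all $t_j=1$. Its *gaps* are $|f^{n_i}(y_i)-y_{i+1}|$, where $y_{d+1}=y_1$.

**Theorem 4.1.** *For every $\sigma>0$ there are a compact set $\Lambda$ with $\mu(\Lambda)\ge1-\sigma$, a number $\rho>0$ and an integer $n_0$ with the following property. Every glued loop with $y_i,f^{n_i}(y_i)\in\Lambda$, all $n_i\ge n_0$ and all gaps at most $\rho$ is admissible. The method converges from it to a nonstationary periodic orbit, at the cost (3.1).*

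The proof is in Appendix C. Only $\rho$ and $n_0$ depend on $\sigma$; the constant in (3.1) does not.

The set $\Lambda$ need not be known. Partition $\mathcal A$ into finitely many Borel cells of diameter at most $\rho$. Let $\tau_k(u)$ be the time of the $k$-th return of $u$ to its own cell under $f$. The *$k$-th recurrence loop* is $u,f(u),\dots,f^{\tau_k-1}(u)$.

**Corollary 4.2.** *Draw $u$ from $\mu$ and fix any $k\ge n_0$. With probability at least $1-2\sigma$, the method converges from the $k$-th recurrence loop to a periodic orbit with $|T-\tau_k|\le1$. It reaches accuracy $\varepsilon$ within $\tau_k+Cb^2m_\varepsilon^2$ segment solves.*

*For almost every $u\in\Lambda$ this happens for infinitely many $k$. Along those $k$, the average of any Lipschitz observable over the computed orbit converges to its $\mu$-average.*

That periodic orbits approximate hyperbolic measures is classical in Katok's theory. The corollary adds an algorithm that finds them, with a success probability and an extra cost that are uniform in the period.

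### 4.3. Comparison with global descent

The speed of the loop dynamics of [1] does depend on the period. Consider an orbit at which the phase shift is its only neutral direction. Appendix D shows that the slowest nonzero decay rate is at most
$$
\Big(\frac{2\pi}{T}\Big)^2\frac{\max|\mathcal N(u)|^2}{\min|\mathcal N(u)|^2}, \tag{4.1}
$$
with the extrema taken along the orbit.

Passing to short segments and using a better global optimizer does not recover Theorem 3.2. When the $F_j$ are affine, $k$ iterations of steepest descent, momentum methods, conjugate gradients or L-BFGS for $J$, all unpreconditioned, stay in
$$
x^0+\mathcal K_k,\qquad \mathcal K_k=\operatorname{span}\{(A^*A)^iA^*r(x^0):0\le i<k\}.
$$
Here $A$ acts on periodic sequences.

**Proposition 4.3.** *Let $b=2$ and $0<\beta\le1$. For every $k\ge1$ there are affine scalar maps $F_j$ and an admissible loop $x^0$ such that every $x\in x^0+\mathcal K_k$ has $\max_j|r_j(x)|\ge c\,\delta k^{-35}$. The constant $c>0$ is absolute.*

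In the worst case over admissible loops, these methods therefore need at least a constant times $\varepsilon^{-1/35}$ passes along the loop. The windowed method needs the work of $O(\log(1/\varepsilon))$ passes.

The logarithmic number of successive iterations is also optimal among methods whose corrections spread by one site per iteration. For $F_j(u)=u/4$ and one defect of size $\eta_0$, the exact correction $j+1$ sites downstream has size at least $\eta_04^{-j}$.

The two approaches can be combined. Loops near a hyperbolic periodic orbit are admissible for small $\beta$, with constant $K_j$; this follows from Appendix C without junctions and Lemma B.1. The windowed method can thus finish any run of the descent of [1] that converges to such an orbit. It can also be tried at any time, since the bound in Proposition 3.1 needs no admissibility and the test $\max_j|r_j(x^k)|\le\eta_k$ is computable.

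## 5. Summary and conclusion

We have constructed a matrix-free adjoint method that converges to an exact periodic orbit at a geometric rate independent of period, resolution and conditioning. It applies to near recurrences of every hyperbolic ergodic measure of the KSE. Three features produce this rate. Free window ends bound the determinant from below, exponential weights keep corrections local, and the threshold postpones work on ill-conditioned stretches until the residual is small enough.

The result has limits. Hyperbolicity of the measure is an assumption, and we do not prove it for the chaotic state at $L=39$ studied in [1]. It cannot simply be dropped, since an irrational flow on a torus has arbitrarily close recurrences and no periodic orbit. The radius $\delta$ is very small and has not been optimized, so rough guesses still require descent and may end in local minima. Finally, rounding errors delay conjugate gradients, and we have not analyzed their effect.

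## Appendix A. Conjugate gradients on a window

We prove Proposition 3.1. Let $\varphi(\xi)=\xi-1-\log\xi\ge0$. The operator $\mathsf A\mathsf A^*-I$ is compact. We first show that the eigenvalues $\xi_i$ of $\mathsf A\mathsf A^*$, counted with multiplicity, are positive and satisfy
$$
\sum_i\varphi(\xi_i)\le\Phi. \tag{A.1}
$$

Suppose $\dim H<\infty$, and let $\nu=(\omega-\alpha)\dim H$. The identity blocks and the blocks $D_j$ occupy different positions in $\mathsf A$, so $\operatorname{tr}\mathsf A\mathsf A^*=\nu+\Phi$. The columns belonging to $e_{\alpha+1},\dots,e_\omega$ form a square block triangular matrix $\mathsf C$ with identity blocks on the diagonal. Since $\mathsf A\mathsf A^*\ge\mathsf C\mathsf C^*$, we have $\det\mathsf A\mathsf A^*\ge1$. Hence
$$
\sum_i\varphi(\xi_i)=\operatorname{tr}\mathsf A\mathsf A^*-\nu-\log\det\mathsf A\mathsf A^*\le\Phi .
$$

In infinite dimension, replace $D_j$ by $\Pi D_j(\Pi\oplus I)$, where $\Pi$ is a finite-rank orthogonal projection. The resulting normal operator is the direct sum of a finite-dimensional one and an identity, so it obeys (A.1). As $\Pi$ increases to $I$, it converges in norm to $\mathsf A\mathsf A^*$. By the min–max principle the ordered eigenvalues on either side of $1$ converge. Fatou's lemma then gives (A.1).

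Because $\varphi(\xi)\ge|\log\xi|-1$, the spectrum lies in $[e^{-\Phi-1},e^{\Phi+1}]$.

Let $z_*=\mathsf A^*(\mathsf A\mathsf A^*)^{-1}g$ be the solution of minimal norm. The $i$-th conjugate gradient iterate minimizes $\|\mathsf A^*y-z_*\|$ over the $i$-th Krylov space [18]. So $z=\mathsf A^*y$ is an orthogonal projection of $z_*$, which proves the norm bound. Moreover, for every polynomial $p$ of degree at most $i$ with $p(0)=1$,
$$
\|g-\mathsf Az\|\le\|\mathsf A\|\,\|z_*\|\max_{\rm spec}|p|\le e^{\Phi+1}\|g\|\max_{\rm spec}|p|. \tag{A.2}
$$

Call an eigenvalue outside $[1/2,2]$ an outlier. Each outlier has $\varphi\ge\varphi(1/2)>0.19$, so there are at most $6\Phi$ of them. Take
$$
p(\xi)=(1-4\xi/5)^l\prod_{\text{outliers}}(1-\xi/\xi_i).
$$
This vanishes at the outliers. On $[1/2,2]$ its factors are bounded as follows:

- $|1-4\xi/5|\le3/5<e^{-1/2}$.
- A factor with $\xi_i>2$ has modulus at most $1$.
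- A factor with $\xi_i<1/2$ has modulus at most $2/\xi_i$, and $\log(2/\xi_i)\le\varphi(\xi_i)+1.7\le10\varphi(\xi_i)$.

Thus $\max_{\rm spec}|p|\le e^{10\Phi-l/2}$. With $l=\lceil22\Phi+2+2\log(1/\eta)\rceil$, the right side of (A.2) is at most $\eta\|g\|$. The degree of $p$ is at most $28\Phi+2\log(1/\eta)+3$. ∎

## Appendix B. Convergence of the stages

**Lemma B.1.** *Suppose $x^0$ satisfies (H1) and (H2), and $K_j|x_j-x_j^0|\le1/(2b)$ for all $j$. Then $A_xz=g$ has a solution with $\|z\|_w\le2\|Kg\|_w$, for every weight $w$ with $\|Kg\|_w<\infty$.*

*Proof.* Put $E=A_{x^0}-A_x$. By (H1), $\|KEz\|_w\le\frac12\|z\|_w$. Use (H2) to solve $A_{x^0}z^0=g$ and $A_{x^0}z^{i+1}=Ez^i$. Then $\|z^i\|_w\le2^{-i}\|Kg\|_w$, and $z=\sum_iz^i$ is the required solution. ∎

*Proof of Theorem 3.2.* By (H3), $\eta_0\le\delta$, so (2.1) applies to every $\eta_k$. In particular,
$$
\sum_k\eta_k^{1/2}\le2\eta_0^{1/2}\le2(130b)^{-5},\qquad m_k\le2\beta^{-1}\log(1/\eta_k).
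$$
We prove by induction on $k$:

- **(a)** $\max_j|r_j(x^k)|\le\eta_k$.
- **(b)** For each $i<k$, stage $i$ moves every site by at most $\eta_i^{3/4}$. Also, $K_j\le\eta_i^{-1/5}$ at all sites within distance $m_i+1$ of a block active at stage $i$.

Both hold for $k=0$. Assume them for $k$, and write $x=x^k$, $\eta=\eta_k$, $m=m_k$. Only sites in windows move, so (b) gives
$$
K_j|x_j-x_j^0|\le\sum_{i<k}\eta_i^{11/20}\le\frac1{2b}. \tag{B.1}
$$
Hence Lemma B.1 applies at $x$.

*Conditioning of active windows.* An active block $B$ contains a site $j$ with $|r_j(x)|>\eta^{3/2}/2$. If $r_j$ has not changed since the start, (H3) gives $K_j\le\eta^{-3/20}$. Otherwise $x_j$ or $x_{j+1}$ has moved, and (b) gives
$$
K_j\le\eta_{k-1}^{-1/5}=\eta^{-2/15}\le\eta^{-3/20}.
$$
Every site within distance $m+1$ of $B$ is within distance $2m$ of $j$. At such a site,
$$
K\le\eta^{-3/20}e^{2m\beta/100}\le\eta^{-3/20-1/25}\le\eta^{-1/5}.
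$$

*One window.* Let $g=-r(x)\mathbf 1_B$, as a nonperiodic sequence on $\mathbb Z$. Since $w=1$ on $B$, we have $\|Kg\|_w\le\sqrt m\,\eta^{4/5}$. Lemma B.1 gives $z'$ with $A_xz'=g$ and $\|z'\|_w\le2\sqrt m\,\eta^{4/5}$. The restriction of $(w_jz'_j)$ to the window solves $\tilde A\tilde z=\tilde g$. Proposition 3.1 therefore yields
$$
\|z^B\|_w\le2\sqrt m\,\eta^{4/5}. \tag{B.2}
$$

The error $A_xz^B-g$ vanishes outside $\{\alpha-1,\dots,\omega\}$. For $\alpha\le j<\omega$, the stopping rule bounds it by $\eta\|\tilde g\|\le e\sqrt m\,\eta^2$. At $j=\alpha-1$ it equals $e^B_\alpha$, and at $j=\omega$ it equals $-DF_\omega(x_\omega)z^B_\omega$. Since $w_\alpha=w_\omega=e^{\beta m}\ge1/\eta$, (B.2) bounds both by $2b\sqrt m\,\eta^{9/5}$. At every site, then,
$$
|(A_xz^B-g)_j|\le3b\sqrt m\,\eta^{9/5}. \tag{B.3}
$$

*Sum of the windows.* The translates of the blocks by multiples of $n$ are disjoint. So at most $2m+3\le5m$ of them lie within distance $m+1$ of a given site. By (B.2) and (2.1), the full correction $z=x^{k+1}-x$ satisfies
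$$
|z_j|\le10m^{3/2}\eta^{4/5}\le\eta^{3/4}.
$$
This proves (b) for $k+1$. With (B.1), it also keeps the step inside the balls of (H1).

Since $A_x$ commutes with translation by $n$, the sequence $r(x)+A_xz$ equals the residual on the inactive blocks plus the translates of the errors (B.3). Adding the Taylor remainder $\frac b2|z_j|^2$ and using (2.1),
$$
|r_j(x^{k+1})|\le\tfrac12\eta^{3/2}+15bm^{3/2}\eta^{9/5}+50bm^3\eta^{8/5}\le\eta^{3/2}.
$$
This proves (a) for $k+1$ and closes the induction. The steps are summable, so the iterates converge and part 1 follows. The second claim of part 2 is the limit of (B.1).

*Locality.* Stage $i$ changes states and residuals only within distance $2m_i$ of a site with nonzero residual. All changes up to stage $k$ therefore lie within distance $\sum_{i\le k}2m_i\le12m_k$ of the $d$ initial defects.

It follows that stage $k$ has $O(d)$ active blocks and moves at most $25dm_k$ sites. By (2.1), $m_k\le\eta_k^{-1/30}$. Hence
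$$
\sum_{j\in\mathbb Z/n}|x_j^*-x_j^0|\le25d\sum_km_k\eta_k^{3/4}\le25d\sum_k\eta_k^{1/2}\le d ,
$$
which completes part 2.

*Cost.* A window has fewer than $3m$ equations, so $\Phi\le3e^2b^2m$. By Proposition 3.1 it needs at most $650b^2m$ iterations, each costing $O(m)$ segment solves. The number of active blocks is at most $n/m+1$, and is also $O(d)$.

Stop at the first $k$ with $2\eta_k^{3/4}\le\varepsilon$. Every executed stage has $\log(1/\eta_i)\le\frac83\log(1/\varepsilon)$, and these logarithms grow geometrically. Thus $\sum_im_i=O(m_\varepsilon)$ and $\sum_im_i^2=O(m_\varepsilon^2)$. Adding the $n$ solves for the initial residual gives part 3. ∎

## Appendix C. Admissibility of glued loops

Choose $\lambda>\beta$ below the modulus of every nonzero Lyapunov exponent, and put $\gamma=\beta/100$. We use the multiplicative ergodic theorem for compact injective cocycles in its standard tempered form [19, 20]; see [7] for semiflows.

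On an invariant set of full measure, it provides a measurable invariant splitting
$$
H=E^s(u)\oplus E^u(u)\oplus\mathbb R\,\mathcal N(u).
$$
The space $E^u$ is finite-dimensional and is mapped bijectively by $Df$. Denote the projections by $P^s(u)$, $P^u(u)$ and $g\mapsto c(u)[g]\,\mathcal N(u)$. There is a measurable $\kappa\ge1$ with $\kappa(f^{\pm1}u)\le e^\gamma\kappa(u)$ such that, for $k\ge0$,
$$
\|Df^k(u)P^s(u)\|\le\kappa(u)e^{-\lambda k},\qquad \|Df^{-k}(u)P^u(u)\|\le\kappa(u)e^{-\lambda k},\qquad\|c(u)\|\le\kappa(u). \tag{C.1}
$$
The bound on $c$ uses that the projections vary subexponentially along orbits, and so does $|\mathcal N|$, whose exponent is zero.

*Proof of Theorem 4.1.* The operators $P^u$ and $I-P^s$ have finite rank, so they take values in a separable space. By Lusin's theorem there is a compact $\Lambda$ with $\mu(\Lambda)\ge1-\sigma$ on which $\kappa\le\kappa_0$ and $P^s,P^u$ are continuous in norm. Let $\varpi$ be their modulus of continuity on $\Lambda$. Put $\lambda'=(\lambda+\beta)/2$, and choose $n_0$ with $\kappa_0^{1/n_0}\le e^{\lambda-\lambda'}$.

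For a glued loop, write $v_j=f(u_j)$ and $M_j=Df(u_j)$. Let $\mathcal J\subset\mathbb Z$ be the set of *junctions*, the last sites of the pieces. Off $\mathcal J$ we have $v_j=u_{j+1}$. On $\mathcal J$, both points lie in $\Lambda$ and are at most $\rho$ apart. Both ends of each piece lie in $\Lambda$, so
$$
\kappa(v_j)\le\kappa_j:=\kappa_0e^{\gamma\operatorname{dist}(j,\mathcal J)} .
$$
The linearized residual is $(Az)_i=e_{i+1}-M_ie_i-\theta_i\mathcal N(v_i)$.

For a source $g\in H$ at a single site $j$, set $\theta_j=-c(v_j)[g]$, set all other $\theta_i$ to zero, and define
$$
\begin{aligned}
e_{j+1}&=P^s(u_{j+1})P^s(v_j)g, & e_{i+1}&=P^s(u_{i+1})M_ie_i &&(i>j),\\
e_j&=-M_j^{-1}P^u(v_j)g, & e_i&=M_i^{-1}P^u(v_i)e_{i+1} &&(i<j).
\end{aligned}
$$
The inverses are taken on the unstable spaces. Substitution shows that $Az$ differs from the source at site $i$ by
$$
\begin{cases}
[P^s(u_{i+1})-P^s(v_i)]\,M_ie_i, & i>j,\\
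[P^s(u_{j+1})-P^s(v_j)]\,P^s(v_j)g, & i=j,\\
[P^u(u_{i+1})-P^u(v_i)]\,e_{i+1}, & i<j.
\end{cases}
$$
Each bracket vanishes off $\mathcal J$ and has norm at most $\varpi(\rho)$ on $\mathcal J$.

Apply (C.1) piece by piece. The first piece contributes a factor $\kappa_j$, and each junction crossed contributes a factor $\kappa_0$. At most $1+|i-j|/n_0$ junctions lie between $i$ and $j$. Therefore $z_i$, and the vector on which the bracket at site $i$ acts, have norm at most
$$
C_1\kappa_je^{-\lambda'|i-j|}|g|,
$$
where $C_1\ge1$ depends only on $\kappa_0$ and $\lambda$.

Superposing the sources defines a linear operator $G$ with $AG=I+E$. Every weight satisfies $w_i\le e^{\beta|i-j|}w_j$. Put $C_2=C_1\sum_{i\in\mathbb Z}e^{-(\lambda'-\beta)|i|}$. Young's convolution inequality, together with $\kappa_i=\kappa_0$ on $\mathcal J$, gives
$$
\|Gg\|_w\le C_2\|(\kappa_jg_j)\|_w,\qquad \|(\kappa_i(Eg)_i)\|_w\le\kappa_0\varpi(\rho)C_2\|(\kappa_jg_j)\|_w .
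$$

Choose $\rho$ so that $\kappa_0\varpi(\rho)C_2\le1/2$ and $\rho\le\delta(2C_2\kappa_0)^{-10}$. Then $z=G(I+E)^{-1}g$ verifies (H2) with $K_j=2C_2\kappa_j$. The residual vanishes off $\mathcal J$ and is at most $\rho$ on it, which gives (H3). Condition (H1) holds by Section 4.1, so Theorem 3.2 applies.

Finally, $c(v_j)[\mathcal N(v_j)]=1$ implies $|\mathcal N(v_j)|\ge1/K_j$. By (H1) and part 2 of Theorem 3.2, $|\partial_tF(x_j^*)|\ge1/(2K_j)$. The limit is therefore not an equilibrium. ∎

*Proof of Corollary 4.2.* The map $R(u)=f^{\tau_1(u)}(u)$ is the first-return map on each cell. It is therefore defined almost everywhere and preserves $\mu$. Also $R^k(u)=f^{\tau_k(u)}(u)$, and $\tau_k\ge k$.

The set $\Lambda\cap R^{-k}\Lambda$ has measure at least $1-2\sigma$. For $k\ge n_0$, Theorem 4.1 applies on it with $d=1$. Part 2 of Theorem 3.2 gives $|T-\tau_k|\le1$. By Poincaré recurrence, almost every $u\in\Lambda$ lies in infinitely many of these sets.

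For a Lipschitz observable $\psi$, the function $(u,t)\mapsto\int_0^t\psi(f^su)\,ds$ is Lipschitz near $\mathcal A\times\{1\}$. By part 2 again, the integral of $\psi$ over the computed orbit differs from $\int_0^{\tau_k}\psi(f^su)\,ds$ by an amount bounded independently of $k$. Birkhoff's theorem completes the proof. ∎

## Appendix D. Lower bounds for global descent

*Derivation of (4.1).* At an orbit $u(s)$, $s\in[0,1)$, the loop dynamics of [1] linearizes to $-\mathscr L^\dagger\mathscr L$, where $\mathscr L$ is the derivative of the residual $-T^{-1}\partial_su+\mathcal N(u)$. Perturb the field by $\chi(s)\mathcal N(u(s))$ at fixed period. Since $T^{-1}\partial_s\mathcal N(u)=D\mathcal N(u)\mathcal N(u)$, the image under $\mathscr L$ is $-T^{-1}\chi'\mathcal N(u)$.

Take $\chi=\cos2\pi(s-s_0)$. Shifting $s_0$ by $1/2$ reverses its sign, so some $s_0$ gives $\int_0^1\chi|\mathcal N(u)|^2ds=0$. The perturbation is then orthogonal to the phase direction, and its Rayleigh quotient is at most (4.1). ∎

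*Proof of Proposition 4.3.* We use the Chebyshev construction familiar from [21]. Let $l=\lceil\log_2k\rceil+2$, and build a loop from $k+1$ pieces of $l$ sites each, with $H=\mathbb R$ and $q=0$. Give $F_j$ slope $0$ at the first site of piece $i$, and slope $c_i\in[0,2]$ at its other sites. Up to a shift of indices,
$$
A=\bigoplus_{i=0}^k(I-c_iS),
$$
where $S$ is the $l\times l$ lower shift matrix.

The smallest singular value of $I-cS$ is continuous in $c$. It equals $1$ at $c=0$ and is at most $2^{1-l}\le1/(2k)$ at $c=2$. We can therefore choose the $c_i$ so that the squares $\xi_0,\dots,\xi_k$ of these singular values are the extremal points of the degree-$k$ Chebyshev polynomial on $[1/(4k^2),1]$.

The entries of $A^{-1}$ are at most $2^{l-1}$ and lie on $l$ diagonals within distance $l$ of the main one. Since $l\,2^{l-1}e^{l}\le11^l$, condition (H2) holds with $K_j=11^l$.

Take $x^0=0$ and $a=\delta\,11^{-10l}$. Choose the constant terms of the $F_j$ so that, on piece $i$, the residual is $a$ times a unit eigenvector of $AA^*$ for $\xi_i$. The loop is then admissible.

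For $x\in x^0+\mathcal K_k$ we have $r(x)=p(AA^*)r(x^0)$, with $\deg p\le k$ and $p(0)=1$. Chebyshev alternation gives
$$
\max_i|p(\xi_i)|\ge\Big[\cosh\Big(k\log\frac{2k+1}{2k-1}\Big)\Big]^{-1}\ge\frac1{\cosh\log3}=\frac35 .
$$
Hence $\max_j|r_j(x)|\ge3a/(5\sqrt l)$. As $l\le\log_2k+3$ and $10\log_211<35$, this is at least $c\,\delta k^{-35}$. ∎
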